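\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\rim}{\mathrm{rim}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}

\title[Factoring $P$-partition generating functions]{Factoring $P$-partition generating functions:\\ a supersymmetric approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Weselcouch proved that the $P$-partition generating function of a connected, naturally labeled poset is irreducible. Whether this holds for every labeling is a question of McNamara and Ward. We bound the number of irreducible factors, for any labeled poset, by the number of local minima of the labeling on a single order ideal. This gives irreducibility for every labeling of a Young diagram or a planar distributive lattice, and a short new proof for connected skew Schur functions.

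For posets with a least or greatest element, we reduce the question to divisibility by the linear form $x_1+x_2+\cdots$. We then prove irreducibility for all such labeled posets that avoid any one of four three-element configurations. The question for arbitrary connected labeled posets is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stanley's theory of $(P,\omega)$-partitions \cite{Sta72} attaches a generating function $K_P$ to each labeled poset $P$. These functions motivated Gessel's definition of the ring $\QSym$ of quasisymmetric functions \cite{Ges84}, and they include the skew Schur functions and the fundamental quasisymmetric functions $F_\alpha$. Deciding when $K_P=K_Q$ has been studied in \cite{ADM23,HaTs17,LiWe21,McWa14}, among other places.

If $P$ is disconnected, then $K_P$ is the product of the functions of its components. To reduce questions about equality to connected posets, one needs to know that there are no other factorizations.

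\begin{question}[{\cite[\S7]{McWa14}}]\label{que:main}
If $P$ is a connected labeled poset, is $K_P$ irreducible in $\QSym$?
\end{question}

The strongest published result is that of Liu and Weselcouch \cite{LiWe21}, who answer yes for natural labelings. They point out that their method fails for general labelings, since $K_P$ can then be a linear combination of reducible functions, and they leave that case open. With a mixture of weak and strict edges, the answer is known to be yes for skew shapes \cite{RSvW07,BRvW09}, and for posets with a least or greatest element all of whose incident edges have the same type \cite{ADM23}.

We approach Question~\ref{que:main} by adjoining two variables $y$ and $z$ that cancel each other when $y+z=0$. The cancellation leaves a trace in the leading term of every irreducible factor, while the leading term of $K_P$ can be read off from a few extremal fillings of $P$. The following posets will illustrate what this does and does not achieve.

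\begin{example}\label{exa:intro}
We name elements by their labels and write $\lessdot$ for cover relations.
\begin{itemize}
\item $P_1$ has the relations $2\lessdot 1$ and $2\lessdot 3$. Here $K_{P_1}=F_{12}+F_{21}=s_{21}$.
\item $P_2$ has greatest element $3$, which covers each of $1,2,4,5$.
\item $P_3$ has greatest element $4$, which covers each of $2,3,5,6$. In addition, $7\lessdot 2$, $7\lessdot 5$, $1\lessdot 3$ and $1\lessdot 6$.
\end{itemize}
\end{example}

Our results are as follows.
\begin{enumerate}
\item\label{ite:bound} Every labeled poset has a canonical order ideal that we call its rim. Theorem~\ref{thm:main} shows that $K_P$ has at most as many irreducible factors as the labeling has local minima on the rim.
\item\label{ite:young} It follows that $K_P$ is irreducible for \emph{every} labeling of a Young diagram, of a planar distributive lattice, or of a poset of width two with a least element. The two results on mixed labelings quoted above also follow.
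\item\label{ite:reduction} For posets with a least or greatest element, Question~\ref{que:main} is equivalent to the assertion that $F_1=x_1+x_2+\cdots$ does not divide $K_P$ when $|P|\geq2$ (Corollary~\ref{cor:reduction}).
\item\label{ite:forks} There are four ways for two edges of the same type to meet at their tops or at their bottoms. If $P$ has a least or greatest element and at least one of the four does not occur, then $K_P$ is irreducible (Theorem~\ref{thm:forks}).
\end{enumerate}
These results fall short of a complete answer to Question~\ref{que:main}, even for posets with a greatest element.

Sections~\ref{sec:prelims} and~\ref{sec:prior} contain definitions and earlier results. We prove \eqref{ite:bound} and \eqref{ite:young} in Section~\ref{sec:main}, and \eqref{ite:reduction} and \eqref{ite:forks} in Section~\ref{sec:greatest}. Section~\ref{sec:conjecture} discusses what remains.

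\section{Preliminaries}\label{sec:prelims}

\subsection{Labeled posets and their rims}

A \emph{labeled poset} is a finite poset $P$ with an injective map $\omega\colon P\to\mathbb Z$. An edge $p\lessdot q$ of the Hasse diagram is \emph{weak} if $\omega(p)<\omega(q)$ and \emph{strict} otherwise. The labeling is \emph{natural} if all edges are weak. Ideals (down-closed sets), filters (up-closed sets) and their intersections inherit both the labels and the edges of $P$. Such a subset is called \emph{weak} if it contains no strict edge, and \emph{strict} if it contains no weak edge.

\begin{definition}
An element of a labeled poset $J$ is \emph{high} if it is the top of a weak edge of $J$, and \emph{low} if it is the bottom of a strict edge of $J$. It is a \emph{peak} if it is both, and a \emph{valley} if it is neither. We write $\hi(J)$, $\lo(J)$ and $\val(J)$ for the numbers of high elements, low elements and valleys.
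\end{definition}

The valleys are exactly the local minima of $\omega$ on the Hasse diagram. In particular, $\val(J)\geq1$ when $J$ is nonempty. Labeled posets without peaks appear as ``generalized ribbons'' in \cite{LiWe21}.

A union of peak-free ideals of $P$ is peak-free. Indeed, a peak comes from a chain $p\lessdot q\lessdot r$, and this chain lies in any ideal containing $r$. In the same way, a union of weak ideals is weak and a union of strict ideals is strict.

\begin{definition}
The \emph{rim} of $P$, denoted $\rim(P)$, is its largest peak-free ideal. An ideal $J\subseteq\rim(P)$ is \emph{full} if every high element of the rim is a high element of $J$, and every low element of the rim is a low element of $J$.
\end{definition}

For example, $6$ is a peak of $P_3$, and $\rim(P_3)=P_3\setminus\{4\}$. The high elements of this rim are $3$ and $6$, its low element is $7$, and its valleys are $1$, $2$ and $5$. The full ideals are the rim itself and the two ideals obtained from it by deleting $2$ or deleting $5$.

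\subsection{Quasisymmetric functions}

We take $\QSym$ to have rational coefficients. A \emph{$P$-partition} is a map $\sigma$ from $P$ to the positive integers such that $\sigma(p)\leq\sigma(q)$ for every edge $p\lessdot q$, with strict inequality on strict edges. Set
\[
K_P=\sum_\sigma\prod_{p\in P}x_{\sigma(p)},
\]
where the sum is over all $P$-partitions. This is a nonzero homogeneous element of $\QSym$ of degree $|P|$, and $K_\varnothing=1$. The functions of labeled chains form the fundamental basis $\{F_\alpha\}$. The weak chain with $d$ elements gives $F_{(d)}$, and the strict chain gives $F_{(1^d)}$.

Let $\overline P$ be obtained by negating the labels, which exchanges weak and strict edges. Let $P^*$ be obtained by reversing the order and negating the labels, so that each edge keeps its type. There are graded ring automorphisms $\psi$ and $\rho$ of $\QSym$, which respectively complement and reverse the index of $F_\alpha$, such that
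\begin{equation}\label{equ:symmetries}
K_{\overline P}=\psi(K_P)\qquad\text{and}\qquad K_{P^*}=\rho(K_P);
\end{equation}
see \cite[\S3]{McWa14}. Both automorphisms fix $F_1$.

\section{Prior results}\label{sec:prior}

Apart from \eqref{equ:symmetries}, the only earlier result needed in our proofs is the following.

\begin{theorem}[\cite{MaRe95}]\label{thm:ufd}
$\QSym$ is a polynomial ring over $\mathbb Q$, and hence a unique factorization domain.
\end{theorem}

Factors of a homogeneous element are homogeneous. We count irreducible factors with multiplicity and identify those that differ by a scalar. Since $K_P$ has a monomial with coefficient $1$ \cite{McWa14}, its irreducibility over $\mathbb Q$ implies its irreducibility over $\mathbb Z$.

For comparison, we record the published cases of Question~\ref{que:main}.

\begin{theorem}\label{thm:prior}
The following hold.
\begin{enumerate}
\item \textup{\cite{LiWe21}} If $P$ is connected and naturally labeled, then $K_P$ is irreducible.
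\item \textup{\cite{RSvW07,BRvW09}} The Schur function of a connected skew shape is irreducible in the ring of symmetric functions.
\item \textup{\cite[Lemma~4.10]{ADM23}} If $P$ has a least or greatest element, and all edges at that element have the same type, then $K_P$ is irreducible.
\end{enumerate}
\end{theorem}

Part (c) builds on an argument of Hasebe and Tsujie \cite{HaTs17}, and it includes the irreducibility of $F_\alpha$, due to Lam and Pylyavskyy \cite{LaPy08}.

Three earlier ideas enter our argument. Deleting the largest weak ideal of $P$ by taking a leading coefficient of $K_P$ comes from \cite{McWa14}. Extremal fillings made of vertical strips followed by horizontal strips are used for skew shapes in \cite{McN14}. The cancellation between two variables of opposite type is the familiar one from the theory of supersymmetric polynomials \cite{Ste85}.

\section{Main result}\label{sec:main}

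\begin{theorem}\label{thm:main}
Let $P$ be a nonempty labeled poset.
\begin{enumerate}
\item $K_P$ has at most $\val(\rim(P))$ irreducible factors.
\item For every full ideal $J$, at most $\val(J)$ of these factors are different from $F_1$.
\end{enumerate}
\end{theorem}

By \eqref{equ:symmetries}, the bounds may be computed in any of $P$, $\overline P$, $P^*$ and $\overline{P^*}$.

\subsection{Consequences of the main result}

By Theorem~\ref{thm:main}(a), $K_P$ is irreducible whenever the rim has a single valley. To locate valleys, we use the following observation.

\begin{lemma}\label{lem:valley}
If $u$ is a valley of $\rim(P)$, then the ideal generated by $u$ is strict. Consequently, the valleys of $\rim(P)$ form an antichain.
\end{lemma}

\begin{proof}
Suppose an element of the rim is not high. Then all edges below it are strict, so its lower covers are low. They are therefore not high, since the rim has no peaks. Induction down from $u$ gives the first statement. In particular, every element below $u$ is low, and so is not a valley.
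\end{proof}

If $P$ has a least element and all edges at it are weak, then Lemma~\ref{lem:valley} shows that it is the only valley of the rim. Together with \eqref{equ:symmetries}, this recovers Theorem~\ref{thm:prior}(c). The next consequence places no condition on the labeling.

\begin{corollary}\label{cor:chain}
Suppose $P$ has a least element $\hat0$, covered by an element $b$ such that $\{p: p\not\geq b\}$ is a chain. Then $K_P$ is irreducible for every labeling of $P$.
\end{corollary}

\begin{proof}
Replacing $P$ by $\overline P$ if necessary, assume that $\hat0\lessdot b$ is weak. By Lemma~\ref{lem:valley}, the valleys of the rim form an antichain inside the chain $\{p:p\not\geq b\}$. So there is only one.
\end{proof}

\begin{corollary}\label{cor:young}
$K_P$ is irreducible for every labeling of a nonempty poset of any of the following kinds:
\begin{enumerate}
\item a Young diagram, ordered componentwise;
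\item a poset of width at most two with a least element;
\item a planar distributive lattice, that is, the lattice of ideals of a poset $Q$ of width at most two.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume $|P|\geq2$, and let $b$ be any element covering $\hat0$. In (a), the boxes not weakly above $b$ form the first row or the first column. In (b), the elements incomparable to $b$ form a chain. In (c), we have $b=\{m\}$ for a minimal element $m$ of $Q$. The ideals of $Q$ not containing $m$ are the ideals of the chain of elements incomparable to $m$. Thus Corollary~\ref{cor:chain} applies in each case.
\end{proof}

We also obtain Theorem~\ref{thm:prior}(b) without using determinants. View a connected skew shape as a labeled poset with weak edges along rows and strict edges down columns. An ideal has a peak exactly when it contains a $2\times2$ square. So the rim is the ribbon formed by the northwesternmost box of each diagonal. Its only valley is its southwestern end, and hence the skew Schur function is irreducible in $\QSym$.

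\subsection{Proving the main result}

Let $y$ and $z$ be new variables. For $f\in\QSym$, define
\[
H_zf=f(z,x_1,x_2,\ldots)\in\QSym[z].
\]
Extend $H_z$ to a $\mathbb Q[y,z]$-linear ring endomorphism of $\QSym[y,z]$. Since $H_z-\mathrm{id}$ lowers the degree in the $x_i$, it is locally nilpotent, and so $H_z$ is an automorphism. We may therefore define ring automorphisms
\[
E_y=(H_{-y})^{-1}\qquad\text{and}\qquad\Theta=H_zE_y.
\]
They preserve total degree when $y$ and $z$ have degree $1$. For $f\in\QSym$, the definitions give
\begin{equation}\label{equ:special}
\Theta f|_{y=0}=H_zf,\qquad \Theta f|_{z=0}=E_yf,\qquad \Theta f|_{z=-y}=f.
\end{equation}

We first compute the effect of these maps on $K_P$.

\begin{lemma}\label{lem:split}
Let $J$ be a labeled poset. The sum of $y^{|I|}z^{|J\setminus I|}$ over all strict ideals $I$ of $J$ with $J\setminus I$ weak equals
\[
y^{\lo(J)}z^{\hi(J)}(y+z)^{\val(J)}
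\]
if $J$ is peak-free, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
Such an ideal contains every low element and no high element. Conversely, let $I$ be any subset with these two properties. If $p\lessdot q$ and $q\in I$, then $q$ is not high, so the edge is strict. Hence $p$ is low and lies in $I$. This shows that $I$ is a strict ideal. The bottom of every strict edge lies in $I$, so $J\setminus I$ is weak. Thus no $I$ exists if there is a peak, and otherwise $I$ is determined by an arbitrary choice of valleys.
\end{proof}

\begin{proposition}\label{pro:expansion}
For any labeled poset $P$,
\begin{gather}
H_zK_P=\sum_{I\text{ weak ideal}}z^{|I|}K_{P\setminus I},\qquad
E_yK_P=\sum_{I\text{ strict ideal}}y^{|I|}K_{P\setminus I},\label{equ:HE}\\
\Theta K_P=\sum_{J}y^{\lo(J)}z^{\hi(J)}(y+z)^{\val(J)}K_{P\setminus J},\label{equ:theta}
\end{gather}
where the last sum is over all ideals $J\subseteq\rim(P)$.
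\end{proposition}

\begin{proof}
The formula for $H_zK_P$ follows by grouping $P$-partitions according to $I=\sigma^{-1}(1)$. Let $e$ be the sum claimed to equal $E_yK_P$. Applying $H_z$ to each of its terms and using Lemma~\ref{lem:split}, we find that $H_ze$ is the right-hand side of \eqref{equ:theta}. Every nonempty $J$ has a valley, so setting $z=-y$ gives $H_{-y}e=K_P$. Hence $e=E_yK_P$, and \eqref{equ:theta} follows.
\end{proof}

Next we need two facts that hold for all quasisymmetric functions. This is what gives us control over unknown factors.

\begin{lemma}\label{lem:general}
Let $f\in\QSym$ be nonzero and homogeneous of degree $d\geq1$.
\begin{enumerate}
\item $H_zf$ has positive degree in $z$, and $E_yf$ has positive degree in $y$.
\item If $\Theta f\in\QSym[y+z]$, then $f$ is a scalar multiple of $F_1^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By quasisymmetry, $f$ involves $x_1$, so $H_zf$ involves $z$. If $E_yf$ did not involve $y$, then it would equal $f$. We would then have $H_{-y}f=f$, a contradiction.

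(b) Write $\Theta f=\varphi(y+z)$. By \eqref{equ:special}, $\varphi(z)=H_zf$ and $E_yf=\varphi(y)=H_yf$. Therefore $H_zH_yf=H_{y+z}f$, which says that
\[
f(y,z,x_1,x_2,\ldots)=f(y+z,x_1,x_2,\ldots).
\]
Repeated use of this identity gives $f(x_1,\ldots,x_m,0,\ldots)=f(x_1+\cdots+x_m,0,\ldots)$ for all $m$. The right-hand side is $c(x_1+\cdots+x_m)^d$, with $c$ independent of $m$.
\end{proof}

Now put $s=y+z$, and regard $\Theta f$ as a polynomial in $y$ with coefficients in $\QSym[s]$. For $f\neq0$, let $\delta(f)$ be its degree and let $L(f)\in\QSym[s]$ be its leading coefficient. Since $\QSym[s]$ is a domain,
\[
\delta(fg)=\delta(f)+\delta(g)\qquad\text{and}\qquad L(fg)=L(f)L(g).
\]
For example, $\Theta F_1=s+F_1$, so $\delta(F_1)=0$ and $L(F_1)=s+F_1$.

\begin{proposition}\label{pro:leading}
Let $P$ be a labeled poset with rim $N$. Then $\delta(K_P)=\lo(N)+\hi(N)$ and
\begin{equation}\label{equ:leading}
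L(K_P)=(-1)^{\hi(N)}\sum_{J\text{ full}}s^{\val(J)}K_{P\setminus J}.
\end{equation}
\end{proposition}

\begin{proof}
The term of \eqref{equ:theta} indexed by $J$ is $y^{\lo(J)}(s-y)^{\hi(J)}s^{\val(J)}K_{P\setminus J}$. Elements that are low or high in $J$ remain so in $N$. Hence this term has degree at most $\lo(N)+\hi(N)$ in $y$, with equality exactly when $J$ is full. All full ideals contribute with the same sign $(-1)^{\hi(N)}$, so their contributions cannot cancel.
\end{proof}

\begin{example}
The poset $P_1$ is its own rim, and \eqref{equ:theta} reads
\[
\Theta K_{P_1}=K_{P_1}+(y+z)F_1^2+(y+z)^2F_1+yz(y+z).
\]
Thus $\delta(K_{P_1})=2$ and $L(K_{P_1})=-s$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be an irreducible factor of $K_P$ other than $F_1$. By Lemma~\ref{lem:general}(b), $\delta(g)>0$. By \eqref{equ:special}, setting $s=0$ in $\Theta g$ gives $g$, which does not involve $y$. Hence $s$ divides $L(g)$.

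The number of such factors is therefore at most the exponent of the largest power of $s$ dividing $L(K_P)$. By \eqref{equ:leading}, this exponent is the minimum of $\val(J)$ over all full ideals $J$. This proves (b).

Since $L(F_1)=s+F_1$, we now know that $L(g)$ has positive degree in $s$ for every irreducible factor $g$. For a full ideal $J$ we have $\val(J)=|J|-\delta(K_P)$, so the degree of $L(K_P)$ in $s$ is $\val(\rim(P))$. This proves (a).
\end{proof}

\section{Posets with a least or greatest element}\label{sec:greatest}

The bound in Theorem~\ref{thm:main}(a) need not be attained. For $P_2$ it equals $2$, and the same is true after any of the symmetries \eqref{equ:symmetries}. In this section we combine the map $\Theta$ with induction to handle a large class of such posets.

\subsection{Statement of the results}

\begin{definition}
A \emph{fork} is a pair of distinct edges of the same type that have the same bottom element or the same top element. There are thus four kinds of fork: the edges are weak or strict, and they share their bottom or their top.
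\end{definition}

\begin{theorem}\label{thm:forks}
Let $P$ be a labeled poset with a least or greatest element. If at least one of the four kinds of fork does not occur in $P$, then $K_P$ is irreducible.
\end{theorem}

For instance, it suffices that no element have two strict upper covers, whatever the weak edges may be. The theorem applies to every labeling of a rooted tree, such as $P_2$. It also applies to any labeled lattice whose strict edges, or whose weak edges, form vertex-disjoint chains.

We deduce Theorem~\ref{thm:forks} from two independent statements. The first makes no assumption about forks.

\begin{theorem}\label{thm:step}
Let $P$ be a labeled poset with a greatest element, and suppose that $K_Q$ is irreducible for every nonempty proper filter $Q$ of $P$. Then $K_P$ has at most one irreducible factor other than $F_1$.
\end{theorem}

The second makes no assumption about least or greatest elements. An element is \emph{isolated} if it lies on no edge.

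\begin{theorem}\label{thm:F1}
Let $P$ be a labeled poset in which at least one of the four kinds of fork does not occur. Then $F_1$ divides $K_P$ if and only if $P$ has an isolated element.
\end{theorem}

\begin{corollary}\label{cor:reduction}
Let $\mathcal C$ be a class of labeled posets, each with a greatest element, that is closed under taking nonempty filters. Then $K_P$ is irreducible for all $P\in\mathcal C$ if and only if $F_1\nmid K_P$ for all $P\in\mathcal C$ with $|P|\geq2$.
\end{corollary}

\begin{proof}
The ``only if'' direction is clear. For the other direction, use induction on $|P|$. If $|P|=1$, then $K_P=F_1$ is irreducible. Otherwise Theorem~\ref{thm:step} applies, and $F_1$ is not a factor.
\end{proof}

In particular, $\mathcal C$ may be the class of all labeled posets with a greatest element. The corresponding statement for least elements follows from \eqref{equ:symmetries}.

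\begin{proof}[Proof of Theorem~\ref{thm:forks}]
Passing to $P^*$ if necessary, assume that $P$ has a greatest element. Let $\mathcal C$ consist of the nonempty filters of $P$. Each of them avoids the same kind of fork as $P$, and those with at least two elements have no isolated element. Now apply Theorem~\ref{thm:F1} and Corollary~\ref{cor:reduction}.
\end{proof}

\subsection{Reducing to the factor $F_1$}

Call a homogeneous $g\in\QSym$ of degree $d\geq1$ \emph{weak} if $F_{(d)}$ appears in its $F$-expansion, and \emph{strict} if $F_{(1^d)}$ appears. By \eqref{equ:HE} applied to chains, the coefficient of $z^d$ in $H_zg$ is the coefficient of $F_{(d)}$ in $g$. Likewise, the coefficient of $y^d$ in $E_yg$ is the coefficient of $F_{(1^d)}$ in $g$.

\begin{lemma}\label{lem:both}
Let $P$ be any labeled poset. An irreducible factor of $K_P$ that is both weak and strict is equal to $F_1$.
\end{lemma}

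\begin{proof}
For nonzero $f\in\QSym$, let $t(f)$ be the total degree of $\Theta f$ in $y$ and $z$. Let $T(f)$ be the part of $\Theta f$ of that degree in $y$ and $z$, and let $\kappa(f)$ be the exponent of the largest power of $y+z$ dividing $T(f)$. Written in the variables $y$ and $s$, the polynomial $\Theta f$ has a nonzero coefficient on $y^{t(f)-\kappa(f)}s^{\kappa(f)}$. Hence
\begin{equation}\label{equ:defect}
\delta(f)\geq t(f)-\kappa(f).
\end{equation}
The map $T$ is multiplicative, so both sides of \eqref{equ:defect} are additive on products.

With $N=\rim(P)$, equation \eqref{equ:theta} gives
\begin{equation}\label{equ:top}
T(K_P)=y^{\lo(N)}z^{\hi(N)}(y+z)^{\val(N)}K_{P\setminus N}.
\end{equation}
By Proposition~\ref{pro:leading}, equality holds in \eqref{equ:defect} for $f=K_P$. By additivity, equality holds for every factor of $K_P$.

Now let $g$ be an irreducible factor of degree $d$ that is both weak and strict. By \eqref{equ:special}, both $y^d$ and $z^d$ appear in $\Theta g$. Thus $t(g)=d$, and $T(g)$ lies in $\mathbb Q[y,z]$ and is divisible by neither $y$ nor $z$. Since $T(g)$ divides \eqref{equ:top}, it is a scalar multiple of $(y+z)^d$. Therefore $\kappa(g)=d$, and equality in \eqref{equ:defect} gives $\delta(g)=0$. By Lemma~\ref{lem:general}(b), $g$ is a scalar multiple of $F_1^d$, and irreducibility forces $d=1$.
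\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
For nonzero $f\in\QSym$, let $h(f)$ be the leading coefficient of $H_zf$ as a polynomial in $z$, and let $e(f)$ be the leading coefficient of $E_yf$ as a polynomial in $y$. Both maps are multiplicative. If $f$ is homogeneous of positive degree, then $h(f)$ and $e(f)$ are homogeneous of strictly smaller degree, by Lemma~\ref{lem:general}(a). Moreover, $h(f)$ is constant exactly when $f$ is weak, and $e(f)$ is constant exactly when $f$ is strict.

By \eqref{equ:HE}, we have $h(K_P)=K_{P\setminus W}$, where $W$ is the largest weak ideal of $P$. Since $P\setminus W$ is a proper filter, $h(K_P)$ is either irreducible or equal to $1$. Hence at most one irreducible factor of $K_P$ is not weak. In the same way, at most one is not strict.

Suppose that $K_P$ has two irreducible factors other than $F_1$. By Lemma~\ref{lem:both}, neither is both weak and strict. So we may call them $f$ and $g$, where $f$ is the only factor that is not weak and $g$ is the only factor that is not strict.

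We now trim from the other end. Let $n=|P|$, and let $W'$ and $S'$ be the largest weak filter and the largest strict filter of $P$. The automorphism $\rho$ preserves the properties of being weak and being strict, and $\rho(K_P)=K_{P^*}$. Hence $h(K_{P^*})$ is a scalar multiple of $h(\rho f)$, and $e(K_{P^*})$ is a scalar multiple of $e(\rho g)$. By \eqref{equ:HE}, their degrees are $n-|W'|$ and $n-|S'|$. It follows that
\[
\deg f\geq n-|W'|+1\qquad\text{and}\qquad\deg g\geq n-|S'|+1.
\]
An edge going up from an element of $W'\cap S'$ would lie in both filters, and so would be neither weak nor strict. Thus $W'\cap S'$ contains only the greatest element, and $|W'|+|S'|\leq n+1$. Adding the two inequalities gives $\deg f+\deg g\geq n+1$. This is impossible, since $fg$ divides $K_P$.
\end{proof}

\subsection{Ruling out the factor $F_1$}

\begin{proof}[Proof of Theorem~\ref{thm:F1}]
An isolated element contributes a factor $F_1$. So suppose that $P$ has no isolated element. The symmetries \eqref{equ:symmetries} permute the four kinds of fork transitively and fix $F_1$. We may therefore assume that no element of $P$ has two strict upper covers.

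Let $N=\rim(P)$ and $R=P\setminus N$, and let $U$ be the set of isolated elements of the poset $N$. We claim that the full ideals are exactly the sets $N\setminus A$ with $A\subseteq U$. These sets are clearly full.

Conversely, let $J$ be full and let $u\in N\setminus J$. Then $u$ is a valley of $N$. If $u$ had an upper cover $q$ in $N$, the edge would be weak. Then $q$ would be high and so would lie in $J$, forcing $u\in J$. If $u$ had a lower cover $p$, the edge would be strict. Then $p$ would be low in $N$, and hence low in $J$. This would give $p$ a strict upper cover in $J$ in addition to $u$, contrary to our assumption. Thus $u\in U$, proving the claim.

By Proposition~\ref{pro:leading},
\[
L(K_P)=\pm\, s^{\val(N)-|U|}\sum_{A\subseteq U}s^{|U\setminus A|}K_{R\cup A}.
\]
If $F_1$ divided $K_P$, then $L(F_1)=s+F_1$ would divide $L(K_P)$, and so
\begin{equation}\label{equ:sieve}
\sum_{A\subseteq U}(-F_1)^{|U\setminus A|}K_{R\cup A}
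\end{equation}
would be zero. We show that it is not.

The elements of $U$ are minimal in $P$, and all their upper covers lie in $R$. Consider maps $\tau$ from $R\cup U$ to the positive integers that restrict to an $R$-partition. Say that $\tau$ \emph{respects} $u\in U$ if it satisfies the required inequality on every edge at $u$. Then $F_1^{|U\setminus A|}K_{R\cup A}$ is the generating function of those $\tau$ that respect every element of $A$. By inclusion--exclusion, \eqref{equ:sieve} is $(-1)^{|U|}$ times the generating function of those $\tau$ that respect no element of $U$.

Such maps exist. Every $u\in U$ has an upper cover, because $P$ has no isolated element. So we may take any $R$-partition and assign a sufficiently large value to all elements of $U$. Hence \eqref{equ:sieve} is nonzero.
\end{proof}

\section{Conjecture for the remaining case}\label{sec:conjecture}

A positive answer to Question~\ref{que:main} would allow the hypothesis on forks in Theorem~\ref{thm:F1} to be dropped. We single out this special case.

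\begin{conjecture}\label{con:F1}
If $P$ is a labeled poset with no isolated element, then $F_1$ does not divide $K_P$.
\end{conjecture}

By Corollary~\ref{cor:reduction}, Conjecture~\ref{con:F1} would answer Question~\ref{que:main} for all posets with a least or greatest element, and in particular for all labelings of all finite lattices. The next example shows why our proof of Theorem~\ref{thm:F1} needs its hypothesis.

\begin{example}
All four kinds of fork occur in $P_3$. Using the full ideals listed in Section~\ref{sec:prelims}, we get
\[
L(K_{P_3})=s^3F_1+s^2(F_2+F_{11})=s^2F_1\,(s+F_1).
\]
So this leading coefficient does not exclude a factor $F_1$.

The dual poset does exclude it. Keeping the same names for the elements, the rim of $P_3^*$ omits only $7$. Its full ideals are the rim, which has two valleys, and the rim with $5$ deleted, which has one. Hence
\[
L(K_{P_3^*})=-s\,(sF_1+F_{11}),
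\]
which does not vanish at $s=-F_1$. So $F_1$ is not a factor, and Theorem~\ref{thm:main}(b) shows that $K_{P_3}$ is irreducible.
\end{example}

We do not know whether one of the four leading coefficients always succeeds in this way. For posets with neither a least nor a greatest element there is a further difficulty. The filters in the proof of Theorem~\ref{thm:step} may then be disconnected, and one would need to show that their components all arise from the same irreducible factor of $K_P$.

\end{document}
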